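\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\finv}{{\rm finv}}
\newcommand{\des}{{\rm des}}
\newcommand{\wdes}{{\rm wdes}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Flag Weak Order as a Retract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flag weak order on $\ZZ_r\wr S_n$ is shown to be a retract of the direct product of the
weak order on $S_n$ with $n$ chains. A short proof of the theorem of Adin, Brenti and Roichman
on the structure of this order is deduced, for all $r$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Adin, Brenti and Roichman~\cite{ABR} extended the weak order from the symmetric group $S_n$ to the
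wreath product $G(r,n):=\ZZ_r\wr S_n$. Their main result is that this extension, the
\emph{flag weak order} $\preceq$, retains the basic features of the classical order.

\begin{thm}[\cite{ABR}]\label{t.main}
The following hold in $(G(r,n),\preceq)$, for all positive integers $r$ and $n$.
\begin{itemize}
\item[(i)] The poset is ranked by the flag inversion number $\finv$. It is self-dual,
rank-symmetric and unimodal.
\item[(ii)] It is a lattice.
\item[(iii)] Let $\pi\prec\sigma$. If $\sigma$ is the join of $d$ distinct elements covering $\pi$ then
$\mu(\pi,\sigma)=(-1)^d$; if it is not such a join then $\mu(\pi,\sigma)=0$.
When the open interval $(\pi,\sigma)$ is nonempty, it has the homotopy type of the sphere
${\bf S}^{d-2}$ in the first case, and of a point in the second.
\item[(iv)] The maximal chains of each interval are connected by the Tits-type moves $(T1)$--$(T5)$
of Subsection~\ref{s.tits}.
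\end{itemize}
\end{thm}

The proof in~\cite{ABR} is written for $r=2$. It rests on a criterion for $\pi\preceq\sigma$ in which
colors are compared outside an exceptional set of letters, depending on both $\pi$ and $\sigma$.
Most of the work goes into following this set along chains, through meets, and through joins of atoms.
Viard~\cite{Viard} obtained the rank, the lattice property and the M\"obius function in another way,
by developing a theory of posets attached to valued digraphs and then identifying the flag weak order
with one of them.

It will be shown here that neither the exceptional sets nor the digraphs are needed. Replace the color of
each letter by
\[
r\cdot(\text{number of smaller letters to its right})+(\text{its color}).
\]
The flag weak order then becomes the product order on a subset of $S_n\times\ZZ^n$. This subset is
defined by confining each coordinate to an interval whose endpoints increase with the permutation.
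Moving each coordinate to the nearest point of its interval is therefore an order-preserving retraction,
and a retract of a lattice is a lattice. The retraction also computes the join of any set of atoms.
This one computation serves for both (iii) and (iv), in place of \cite[Lemmas 5.5 and 5.9]{ABR}.

The coordinates above form a colored Lehmer code, used for enumeration by Ahmia, Ram\'irez and
Villamizar~\cite[\S 2]{ARV}. Our description of the order is equivalent to the criterion
\cite[Proposition 7.5]{ABR}, and Viard's description by inclusion of sets~\cite[\S 4.6]{Viard} is a
precursor of it. As in~\cite{ABR}, the closing steps for (iii) and (iv) are the standard ones for Coxeter
groups~\cite[Theorems 3.2.7 and 3.3.1]{BB}. The contribution of this note is the retraction and the
resulting short route to the theorem. No result of \cite{ABR}, \cite{ARV} or \cite{Viard} is assumed.

\medskip

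Section~\ref{s.prelim} fixes notation and recalls classical facts. Part (i) of Theorem~\ref{t.main} is
proved in Section~\ref{s.order}, and parts (ii)--(iv) in Section~\ref{s.properties}.
The bivariate generating function of~\cite{ABR} is recovered in Section~\ref{s.bivariate}.
In Section~\ref{s.final} the order dimension is obtained as a by-product.

\section{Preliminaries}\label{s.prelim}

Permutations $u\in S_n$ are written as words in the letters $1,\ldots,n$. Let
\[
I(u):=\{(j,k):\ j<k,\ k\text{ precedes }j\text{ in }u\},\qquad
\ell_k(u):=\#\{j:\ (j,k)\in I(u)\},
\]
so that $\inv(u)=\sum_k\ell_k(u)$. Inserting the letters in increasing order shows that
$u\mapsto(\ell_1(u),\ldots,\ell_n(u))$ is a bijection from $S_n$ onto $\prod_k\{0,\ldots,k-1\}$.
The \emph{(right) weak order} on $S_n$ is given by
\[
u\le v\iff I(u)\subseteq I(v).
\]
Each $\ell_k$ is clearly order-preserving. The following fact is classical~\cite{GR}; its usual proof is
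included for completeness.

\begin{lemma}\label{t.Sn}
The weak order on $S_n$ is a lattice, and $I(u\vee v)$ is the transitive closure of $I(u)\cup I(v)$.
\end{lemma}

\begin{proof}
A tournament is a linear order if and only if it has no directed triangle. Hence a set $T$ of increasing
pairs has the form $I(w)$ if and only if it is transitive and, for all $j<k<m$,
\[
(j,m)\in T\ \Longrightarrow\ (j,k)\in T\ \text{ or }\ (k,m)\in T.
\]
The latter condition holds for $U:=I(u)\cup I(v)$. It passes to the transitive closure, since a path in $U$
from $j$ to $m$ either visits $k$ or has a step $(g,h)$ with $g<k<h$, and then $(g,k)\in U$ or
$(k,h)\in U$. Thus joins exist, and a finite poset with joins and a minimum is a lattice.
\end{proof}

The group $G(r,n)$ consists of the pairs $\pi=((c_1,\ldots,c_n),u)\in\ZZ_r^n\times S_n$, multiplied as
in~\cite{ABR}:
\[
((c_i)_i,u)\cdot((c'_i)_i,v):=((c_{v(i)}+c'_i)_i,uv).
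\]
We view $\pi$ as the word $|\pi|:=u$, in which the letter $u(i)$ carries the color $c_i$.
The color of the \emph{letter} $k$ is denoted $\gamma_k(\pi)\in\{0,\ldots,r-1\}$.

Let $e_i$ be the $i$-th unit vector and $s_i$ the transposition $(i,i+1)$. The generating set $S_{r,n}$
consists of $a_i:=(e_i,s_i)$ for $1\le i<n$ and $b_i:=(e_i,id)$ for $1\le i\le n$.
Under right multiplication, with colors added modulo $r$:
\begin{itemize}
\item $b_i$ adds $1$ to the color of the letter in position $i$;
\item $a_i$ adds $1$ to the color of the letter in position $i+1$, and interchanges this letter with
its left neighbor.
\end{itemize}
The \emph{flag inversion number}, due to Foata and Han~\cite{FH}, is
\[
\finv(\pi):=r\cdot\inv(|\pi|)+\sum_k\gamma_k(\pi).
\]

\begin{defn}[\cite{ABR}]
In the \emph{flag weak order}, $\pi\preceq\sigma$ means that $\sigma$ can be reached from $\pi$ by a
(possibly empty) sequence of right multiplications by elements of $S_{r,n}$, each strictly increasing $\finv$.
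\end{defn}

Topological statements about a finite poset $Q$ refer to its order complex. Two standard facts will be used.
\begin{itemize}
\item[(H1)] If $f:Q\to Q$ is order-preserving and $f(z)\le z$ for all $z$, then $Q$ is homotopy
equivalent to $f(Q)$ \cite[Corollary 10.12]{Bj}.
\item[(H2)] For $y<z$ in $Q$, $\mu(y,z)$ is the reduced Euler characteristic of the open interval
$(y,z)$ \cite[Proposition 3.8.6]{EC1}.
\end{itemize}

\section{Flag Weak Order in Coordinates}\label{s.order}

\begin{defn}
The \emph{code} of $\pi\in G(r,n)$ is the vector $x(\pi)\in\ZZ^n$ with entries
\[
x_k(\pi):=r\,\ell_k(|\pi|)+\gamma_k(\pi)\qquad(1\le k\le n).
\]
\end{defn}

The code is a bijection from $G(r,n)$ onto $\prod_k\{0,\ldots,rk-1\}$, and its entries sum to $\finv(\pi)$.
From now on we identify $\pi$ with the pair $(|\pi|,x(\pi))$. Thus
\begin{equation}\label{e.window}
G(r,n)=\{(u,x)\in L:\ r\ell_k(u)\le x_k\le r\ell_k(u)+r-1\ \ (\forall k)\},
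\end{equation}
where $L:=S_n\times\ZZ^n$. Give $L$ the product order $\le$, using the weak order on $S_n$ and the usual
order on each copy of $\ZZ$. By Lemma~\ref{t.Sn}, $L$ is a lattice.

\begin{defn}\label{d.active}
Let $k$ be the letter in position $i$ of $\pi$. Call $k$ \emph{active} in $\pi$, and define $\pi_k$,
in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma_k(\pi)<r-1$. Then $\pi_k:=\pi b_i$.
\item[(ii)] $\gamma_k(\pi)=r-1$, and $k$ has a left neighbor $j<k$. Then $\pi_k:=\pi a_{i-1}$, and we say
that $k$ \emph{jumps} over $j$.
\end{itemize}
\end{defn}

A jump adds the pair $(j,k)$ to $I(|\pi|)$ and resets the color of $k$ to $0$. Hence, in both cases,
\begin{equation}\label{e.step}
x(\pi_k)=x(\pi)+e_k,
\end{equation}
and in particular $\pi\prec\pi_k$.

\begin{proposition}\label{t.product}
The flag weak order is the restriction to $G(r,n)$ of the product order on $L$. Moreover, if
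$\pi\prec\sigma$ then $\pi_k\preceq\sigma$ for some active letter $k$.
\end{proposition}

\begin{proof}
Let $\sigma=\pi s$, with $s\in S_{r,n}$ and $\finv(\pi)<\finv(\sigma)$. If $s=a_i$ then the letter moving
left is the larger of the two, since otherwise $\finv(\sigma)-\finv(\pi)\le -r+1\le0$. So, for either type
of generator, $|\pi|\le|\sigma|$ and only one entry of the code changes. This entry increases, because the
sum does. Thus $\pi\preceq\sigma$ implies $\pi\le\sigma$.

Conversely, let $\pi=(u,x)$ and $\sigma=(v,y)$ be elements of $G(r,n)$ with $\pi<\sigma$ in $L$.
By induction on $\finv(\sigma)-\finv(\pi)$, it suffices to find an active letter $k$ with $\pi_k\le\sigma$.
If $u=v$, any $k$ with $x_k<y_k$ will do, its color being less than $r-1$. If $u\ne v$, some letter $k$
and its left neighbor $j$ in $u$ appear in the opposite order in $v$, and $u\le v$ forces $j<k$.
Then $k$ is active, whatever its color, and
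\[
I(|\pi_k|)\subseteq I(u)\cup\{(j,k)\}\subseteq I(v),\qquad
x_k<r(\ell_k(u)+1)\le r\ell_k(v)\le y_k.
\]
By~\eqref{e.step}, $\pi_k\le\sigma$.
\end{proof}

\begin{corollary}\label{t.basic}
The elements covering $\pi$ are the $\pi_k$, for $k$ active in $\pi$. The poset $(G(r,n),\preceq)$ is
ranked by $\finv$, self-dual, rank-symmetric and unimodal.
\end{corollary}

\begin{proof}
The covers and the rank are given by Proposition~\ref{t.product} and~\eqref{e.step}; the identity, with
code $0$, is the minimum.

Reverse the word and replace each color $c$ by $r-1-c$. This involution complements $I(|\pi|)$ and replaces
each $x_k$ by $rk-1-x_k$, so it reverses the order.

Finally, the code shows that the rank generating function is $\prod_{k=1}^n[rk]_q$, where
$[m]_q:=(q^m-1)/(q-1)$. A product of symmetric unimodal polynomials with nonnegative coefficients is
symmetric and unimodal~\cite[Proposition 1]{St}.
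\end{proof}

\section{Properties of the Order}\label{s.properties}

\subsection{Lattice Structure}\ \\

Define $\rho:L\to G(r,n)$ by moving each $x_k$ to the nearest value permitted by~\eqref{e.window}:
\[
\rho(u,x):=(u,x'),\qquad x'_k:=\min\bigl\{\max\{x_k,\ r\ell_k(u)\},\ r\ell_k(u)+r-1\bigr\}.
\]

\begin{proposition}\label{t.lattice}
The flag weak order is a lattice. The join (meet) of a nonempty subset is obtained by applying $\rho$ to
its join (meet) in $L$.
\end{proposition}

\begin{proof}
The map $\rho$ fixes $G(r,n)$ pointwise, and it is order-preserving since $\ell_k$, $\min$ and $\max$ are.
Let $z$ be the join in $L$ of a nonempty set $A\subseteq G(r,n)$. Then $\alpha=\rho(\alpha)\preceq\rho(z)$
for every $\alpha\in A$, and $\rho(z)\preceq\rho(\tau)=\tau$ for every upper bound $\tau\in G(r,n)$ of $A$.
For meets, reverse the inequalities.
\end{proof}

\begin{exa}
Let $r=2$, with a bar denoting color $1$. The elements $2\bar1\bar3$ and $\bar13\bar2$ have codes $(1,2,1)$
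and $(1,1,2)$. Their join is
\[
\rho\bigl(321,(1,2,2)\bigr)=\bigl(321,(1,2,4)\bigr)=32\bar1.
\]
\end{exa}

For a nonempty set $K$ of active letters of $\pi$, let $\pi_K:=\bigvee_{k\in K}\pi_k$. Tie each jumping
letter of $K$ to its left neighbor. This divides the word $|\pi|$ into increasing \emph{blocks} of
consecutive positions.

\begin{lemma}\label{t.atoms}
The element $\pi_K$ is obtained from $\pi$ by reversing each block and adding $1$ (modulo $r$) to the color
of each letter of $K$. Moreover, for every active letter $k$,
\begin{equation}\label{e.atoms}
\pi_k\preceq\pi_K\iff k\in K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi=(u,x)$, and let $v$ be obtained from $u$ by reversing each block. Then $I(v)$ consists of $I(u)$
and all the increasing pairs within blocks. By transitivity of inversion sets,
$v=\bigvee_{k\in K}|\pi_k|$. Hence
\[
\pi_K=\rho\Bigl(v,\ x+\sum_{k\in K}e_k\Bigr).
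\]
If $k$ is a jumping letter of $K$ then $x_k+1=r(\ell_k(u)+1)\le r\ell_k(v)$, so $\rho$ gives $k$ the
color $0$. Any other letter $k$ is the smallest in its block, so $\ell_k(v)=\ell_k(u)$ and $\rho$ does not
move the $k$-th coordinate. This proves the first claim. It also shows that $x_k(\pi_K)=x_k$ for
$k\notin K$, which gives~\eqref{e.atoms}.
\end{proof}

\subsection{Homotopy Type and M\"obius Function}\ \\

\begin{proposition}\label{t.homotopy}
Let $(\pi,\sigma)$ be a nonempty open interval. If $\sigma=\pi_K$ for some set $K$ of active letters, then
$(\pi,\sigma)$ is homotopy equivalent to ${\bf S}^{\#K-2}$. Otherwise it is contractible.
\end{proposition}

\begin{proof}
Let $A$ be the set of active letters $k$ with $\pi_k\preceq\sigma$. Send each $\tau\in(\pi,\sigma)$ to the
join of all $\pi_k\preceq\tau$. By (H1), $(\pi,\sigma)$ is homotopy equivalent to the image of this map,
\[
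Q:=\{\pi_K:\ \emptyset\ne K\subseteq A\}\setminus\{\sigma\}.
\]
By~\eqref{e.atoms}, $K\mapsto\pi_K$ is an order embedding, and $\sigma=\pi_K$ is possible only for $K=A$.
If $\sigma=\pi_A$ then $Q$ is isomorphic to the poset of nonempty proper subsets of $A$, whose order complex
is a sphere of dimension $\#A-2$. Otherwise $Q$ has the maximum $\pi_A$, and its order complex is a cone.
\end{proof}

\begin{corollary}
For $\pi\prec\sigma$, $\mu(\pi,\sigma)$ equals $(-1)^{\#K}$ if $\sigma=\pi_K$, and vanishes if $\sigma$ is
not of this form.
\end{corollary}

\begin{proof}
This is clear if $\sigma$ covers $\pi$. Otherwise apply (H2) and Proposition~\ref{t.homotopy}.
\end{proof}

\subsection{Tits Property}\label{s.tits}\ \\

Label each cover $\pi\prec\pi_k$ by the generator in Definition~\ref{d.active}, so that each maximal chain
of an interval is recorded by a word. A \emph{move} replaces a factor of the word according to one of the
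rules
\begin{align*}
b_ib_j&\longleftrightarrow b_jb_i &&(i\ne j),\tag{$T1$}\\
a_ib_j&\longleftrightarrow b_ja_i &&(j\ne i,i+1),\tag{$T2$}\\
a_ib_{i+1}&\longleftrightarrow b_ia_i &&(1\le i\le n-1),\tag{$T3$}\\
a_ia_j&\longleftrightarrow a_ja_i &&(|i-j|>1),\tag{$T4$}\\
a_ia_{i+1}b_{i+1}^{\,r-1}a_i&\longleftrightarrow a_{i+1}b_{i+1}^{\,r-1}a_ia_{i+1} &&(1\le i\le n-2).\tag{$T5$}
\end{align*}
For $r=2$ these are the moves of \cite[Proposition 5.8]{ABR}. For $r=1$ no $b_i$ occurs, and the usual
commutation and braid moves remain.

\begin{proposition}\label{t.tits}
Each maximal chain of an interval $[\pi,\sigma]$ can be transformed into any other by a sequence of moves,
passing only through maximal chains of $[\pi,\sigma]$.
\end{proposition}

\begin{proof}
By induction on the length of the interval, chains through the same atom are connected. Let $\pi_j$ and
$\pi_k$ be distinct atoms, with $j$ to the left of $k$ in $\pi$. It suffices to find two maximal chains of
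$[\pi,\pi_j\vee\pi_k]$, one through each atom, which differ by a move: both can then be continued to
$\sigma$ in the same way. In each case below, the common endpoint is $\pi_j\vee\pi_k$ by
Lemma~\ref{t.atoms}. Colors are shown as superscripts, with $*$ for $r-1$.

If $k$ does not jump over $j$, the two generators act on disjoint sets of positions. They may be applied in
either order, giving $(T1)$, $(T2)$ or $(T4)$.

If $k$ jumps over $j$, and $j$ has position $i$ and color $c<r-1$, we get $(T3)$:
\[
j^ck^*\xrightarrow{\,b_i\,}j^{c+1}k^*\xrightarrow{\,a_i\,}k^0j^{c+1},\qquad
j^ck^*\xrightarrow{\,a_i\,}k^0j^c\xrightarrow{b_{i+1}}k^0j^{c+1}.
\]

In the remaining case $k$ jumps over $j$, and $j$ jumps over a letter $h$, say in position $i$.
Then $h<j<k$, the color of $h$ plays no role, and we get $(T5)$:
\begin{gather*}
h\,j^*k^*\xrightarrow{\,a_i\,}j^0h\,k^*\xrightarrow{a_{i+1}}j^0k^0h
\xrightarrow{b_{i+1}^{r-1}}j^0k^*h\xrightarrow{\,a_i\,}k^0j^0h,\\
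h\,j^*k^*\xrightarrow{a_{i+1}}h\,k^0j^*\xrightarrow{b_{i+1}^{r-1}}h\,k^*j^*
\xrightarrow{\,a_i\,}k^0h\,j^*\xrightarrow{a_{i+1}}k^0j^0h.
\end{gather*}
Every single step in these chains is of a type listed in Definition~\ref{d.active}, and is thus a cover.
\end{proof}

This completes the proof of Theorem~\ref{t.main}.

\section{Bivariate Distribution}\label{s.bivariate}

Let $\wdes(\sigma)$ count the lower covers of $\sigma$, and write
$S_n(q,t):=\sum_{u\in S_n}q^{\inv(u)}t^{\des(u)}$, where $\des(u)$ is the number of letters of $u$ with a
smaller right neighbor.

\begin{proposition}[{\cite[Proposition 7.11]{ABR}}]
With $D:=1+qt\,[r-1]_q$,
\[
\sum_{\sigma\in G(r,n)}q^{\finv(\sigma)}t^{\wdes(\sigma)}=D^n\cdot S_n\!\left(q^r,\frac{t\,[r]_q}{D}\right).
\]
\end{proposition}

\begin{proof}
By Definition~\ref{d.active}, $\sigma=\pi_k$ for some $\pi$ exactly when the letter $k$ has, in $\sigma$, a
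nonzero color or a smaller right neighbor. Since $x(\pi)=x(\sigma)-e_k$, these letters are in bijection with
the lower covers of $\sigma$. Fix $u=|\sigma|$, which contributes $q^{r\cdot\inv(u)}$, and sum over the color
of each letter separately. A letter with a smaller right neighbor gives the factor $t\,[r]_q$, and any other
letter gives $D$.
\end{proof}

\section{Final Remarks}\label{s.final}

The computation of the order dimension, namely the least number of chains in whose product the poset embeds,
is suggested in \cite[\S 8]{ABR}. For $r=1$ and $n\ge 2$ the answer is $n-1$, by a theorem of
Flath~\cite{Flath}. For larger $r$ it follows from Proposition~\ref{t.product}, once inversions are given
rapidly growing weights as in Reading's treatment of supersolvable arrangements~\cite{Reading}.

\begin{proposition}
For $r\ge2$, the flag weak order on $G(r,n)$ has order dimension $n$.
\end{proposition}

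\begin{proof}
The elements with $|\pi|=id$ and colors in $\{0,1\}$ form a Boolean lattice, of dimension $n$.
For the upper bound let
\[
m_k(u):=\sum_{j:\,(j,k)\in I(u)}2^j,\qquad z_k(\pi):=r\,m_k(|\pi|)+\gamma_k(\pi).
\]
We claim that $z:G(r,n)\to\ZZ^n$ is an order embedding. Let $u=|\pi|$ and $v=|\sigma|$. If $u\le v$ then
$m_k(u)\le m_k(v)$ and $\ell_k(u)\le\ell_k(v)$, with equality in both or in neither. Hence, in this case,
$z(\pi)\le z(\sigma)$ is equivalent to $x(\pi)\le x(\sigma)$.

It remains to check that $z(\pi)\le z(\sigma)$ forces $u\le v$. If not, take $(j,k)\in I(u)\setminus I(v)$
with $k$ minimal. Since $m_k(u)\le m_k(v)$, there is a pair $(h,k)\in I(v)\setminus I(u)$ with $j<h<k$.
The three letters appear in the order $h,k,j$ in $u$ and $j,k,h$ in $v$. Thus
$(j,h)\in I(u)\setminus I(v)$, contradicting the choice of $k$.
\end{proof}

\end{document}
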